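\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{t}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Exceptional circles: a short proof]
{Exceptional circles of radial potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorem of Music, Perry and
Siltanen on the zero-energy scattering transform of a perturbed radial
potential of conductivity type. An elementary gradient estimate, evaluated at
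a maximum point, confines all exceptional points to a disc whose radius is
proportional to the perturbation. Inside that disc they are the zeros of one
increasing function of $|k|$. The argument needs no boundary integral
equation and no prior existence theorem for complex geometric optics
solutions. It sharpens the formula for the radius of the exceptional circle
and corrects a remainder term in the original statement.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
We consider the zero-energy scattering transform of a Schr\"odinger operator
in the plane. Music, Perry and Siltanen \cite{MPS} showed that this transform
becomes singular on a circle when a radial potential of the following kind is
lowered slightly. Our aim is to derive their theorem from textbook facts.

\begin{definition}
Let $B_1$ be the open unit disc. A potential $q_0\in C_0^\infty(B_1)$ is
\emph{of conductivity type} if $q_0=\sigma^{-1/2}\Delta\sigma^{1/2}$, where
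$\sigma>0$ and $\sigma-1\in C_0^\infty(B_1)$.
\end{definition}

\noindent
The name comes from the inverse conductivity problem, which Nachman
\cite{Nachman} solved by means of the scattering transform.

Write $z=x+iy$ and let $dz$ denote area measure. Given a real potential
$q\in C_0^\infty(B_1)$ and $k\in\mathbb{C}\setminus\{0\}$, a \emph{complex
geometric optics} (CGO) solution is a function $\psi$ on $\R^2$ with
\begin{equation}\label{eq:CGO}
(-\Delta+q)\psi=0,\qquad \lim_{|z|\to\infty}e^{-ikz}\psi(z)=1 .
\end{equation}
The point $k$ belongs to the \emph{exceptional set} $\E$ if existence or
uniqueness fails in \eqref{eq:CGO}. At every other $k\neq0$ the
\emph{scattering transform} is
\begin{equation}\label{eq:t}
\T(k)=\int e^{i\bar k\bar z}q(z)\psi(z)\,dz .
\end{equation}

Fix $q_0$ of conductivity type with $\sigma$ radial, fix a radial
$w\in C_0^\infty(B_1)$ with $w\geq0$ and $w\not\equiv0$, and put
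\[
q_\lambda=q_0+\lambda w,\qquad \lambda\in\R .
\]
We write $\T_\lambda$ for the scattering transform of $q_\lambda$, and
$\mu(\lambda)$ for the eigenvalue of its Dirichlet-to-Neumann map on
constants. Thus $\mu(\lambda)$ is the outward normal derivative on
$S^1=\partial B_1$ of the solution of
\begin{equation}\label{eq:DP}
(-\Delta+q_\lambda)u_\lambda=0\ \text{ in }B_1,\qquad u_\lambda|_{S^1}=1 .
\end{equation}
Euler's constant is denoted by $\gamma$.

\begin{theorem}[{\cite[Theorem 1.2]{MPS}}]\label{thm:main}
For every sufficiently small $\lambda\neq0$ we have, as $k\to0$,
\begin{equation}\label{eq:small}
\T_\lambda(k)=\frac{2\pi}{\mu(\lambda)^{-1}-\gamma-\log|k|}+\Oh(|k|)
=-\frac{2\pi}{\log|k|}+\Oh\Big(\frac{1}{\log^2|k|}\Big),
\end{equation}
and the following statements hold.
\begin{enumerate}
\item If $\lambda>0$, then $\E$ is empty and $\T_\lambda$ is $C^\infty$ on
$\mathbb{C}\setminus\{0\}$.
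\item If $\lambda<0$, then $\E$ is a single circle $\{|k|=r(\lambda)\}$ with
$r(\lambda)>0$. The function $\T_\lambda$ is $C^\infty$ off $\E\cup\{0\}$, and
$|\T_\lambda(k)|\to\infty$ as $|k|\to r(\lambda)$. As $\lambda\uparrow0$,
\begin{equation}\label{eq:radius}
r(\lambda)=(1+o(1))\exp\Big(-\gamma+\frac{1}{\mu(\lambda)}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The statement differs from that of \cite{MPS} in two places. First, the
exponent in \eqref{eq:radius} appears there as
$-\gamma+(1+\Oh(\lambda))/\mu(\lambda)$. Our formula is stronger, since it
shows that the term $\Oh(\lambda)$ can be omitted.

Second, \cite{MPS} prints the last remainder in \eqref{eq:small} as $\Oh(k)$.
This cannot hold literally. The first equality in \eqref{eq:small} gives
\[
\lim_{k\to0}\ \log^2|k|\,\Big(\T_\lambda(k)+\frac{2\pi}{\log|k|}\Big)
=2\pi\big(\gamma-\mu(\lambda)^{-1}\big),
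\]
which is nonzero for small $\lambda$. That first equality, with remainder
$\Oh(k)$, is the one reached in the proof of \cite[Lemma 3.6]{MPS}; the
constant in the denominator is dropped in the last step of that proof.
\end{remark}

The proof in \cite{MPS} starts from Nachman's reduction of \eqref{eq:CGO} to
an integral equation in $H^{1/2}(S^1)$. It perturbs his theorem that $q_0$ has
no exceptional points, and it treats large $k$ by a theorem of Sylvester and
Uhlmann \cite{SU}. Lakshtanov and Vainberg \cite{LV} determined $\E$ without
radial symmetry by studying an exterior Dirichlet-to-Neumann operator. They
too rely on Nachman's theorem, and they argue separately for small,
intermediate and large $k$. Music \cite{Music} proved the absence of
exceptional points, and an expansion like \eqref{eq:small}, for subcritical
potentials. His method requires a positive solution on $\R^2$ and so does not
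reach part (2). For point potentials, singular contours were computed by
Grinevich and Novikov \cite{GN}.

The step that shortens the proof is the a priori bound
\begin{equation}\label{eq:confine}
\E\subset\{|k|\leq C_0|\lambda|\}\qquad\text{for all }\lambda\in\R .
\end{equation}
If $k>0$ is exceptional, the Schr\"odinger equation has a nonzero real solution
$\sigma^{1/2}f$ such that $e^{ky}f$ vanishes at infinity. We show that
$\|e^{ky}\nabla f\|_\infty\leq C_0|\lambda|\,\|e^{ky}f\|_\infty$ with $C_0$
independent of $k$. At a maximum point of $e^{ky}|f|$ we have
$\partial_yf=-kf$, and \eqref{eq:confine} follows. Perturbation theory is then
needed only near the single point $(k,\lambda)=(0,0)$. There, with
$\eps=-1/(\gamma+\log k)$, we find
\[
\T_\lambda(k)=2\pi\,\frac{\mu\eps+\Oh(k)}{\mu+\eps+\Oh(k)} .
\]
Both the uniqueness of the circle and the blow-up on it come from the fact
that $k=o(\eps^2)$.

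Several ingredients are borrowed. The passage to a $\dbar$-equation in Lemma
\ref{lem:gradient} is Nachman's device \cite[Lemma 1.5]{Nachman}; we keep
$\lambda w$ in it as a source term. Lemma \ref{lem:Vekua} is a standard form of
the similarity principle \cite{Vekua}; compare \cite[Lemma 2.3]{Santacesaria}.
Splitting off $\log|k|$ as a term of rank one goes back to \cite{Nachman} and
is used in \cite{MPS,Music}. The variable $\eps$ appears in \cite{LV}, and the
formula for $\mu'(0)$ in \cite{MPS}. We have not seen the maximum-point
argument or the bound \eqref{eq:confine} in earlier work.

In \S\ref{sec:prelim} we set up the integral equation for \eqref{eq:CGO}. In
\S\ref{sec:singular} we prove \eqref{eq:confine} and then Theorem
\ref{thm:main}. Some comments on the method are collected in
\S\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

\noindent
We put $u=\sigma^{1/2}$, $\partial=\frac12(\partial_x-i\partial_y)$ and
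$\dbar=\frac12(\partial_x+i\partial_y)$, and write $\|\cdot\|$ for the supremum
norm. Distributional solutions of $(-\Delta+q_\lambda)\psi=0$ are smooth by
elliptic regularity.

Because $q_\lambda$ is radial, $\psi(z)$ solves \eqref{eq:CGO} at $k$ exactly
when $\psi(e^{i\theta}z)$ solves it at $e^{i\theta}k$. Hence $\E$ is invariant
under rotations, and a change of variables in \eqref{eq:t} shows that
$\T_\lambda$ is radial. \emph{From now on $k$ is real}, so that
$|e^{-ikz}|=e^{ky}$.

Define the real-valued function
\[
\Gamma_k(z)=-\frac1{2\pi}\Big(\log|z|
+\operatorname{Re}\sum_{n\geq1}\frac{(ikz)^n}{n\cdot n!}\Big).
\]
The series is entire in $z$, so $\Gamma_k$ is a fundamental solution of
$-\Delta$. Differentiating termwise gives
\begin{equation}\label{eq:dGamma}
\partial\Gamma_k(z)=-\frac{e^{ikz}}{4\pi z}.
\end{equation}
For $k>0$ let
\[
\ell=\ell(k)=-\gamma-\log k,\qquad G_k=\Gamma_k+\frac{\ell}{2\pi}.
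\]
The exponential integral
$E_1(\zeta)=-\gamma-\log\zeta-\sum_{n\geq1}(-\zeta)^n/(n\cdot n!)$ satisfies
$\zeta e^{\zeta}E_1(\zeta)\to1$ as $|\zeta|\to\infty$, uniformly for
$|\arg\zeta|\leq\pi$ \cite[6.6.2 and 6.12.1]{DLMF}. We have
$G_k(z)=\frac1{2\pi}\operatorname{Re}E_1(-ikz)$, which is the familiar
expression for Faddeev's Green's function (compare \cite{BLMP}). Together with
\eqref{eq:dGamma}, this shows that for $k>0$
\begin{equation}\label{eq:decay}
e^{ky}\big(|G_k|+|\nabla G_k|\big)\to0\qquad\text{as }|z|\to\infty .
\end{equation}
The same decay then holds for the convolution of $G_k$ with any bounded
function of compact support.

On $X=C(\overline{B_1})$ define $A=A(k,\lambda)$ and $P=P(\lambda)$ by
\[
A\phi=\phi+\Gamma_k*(q_\lambda\phi),\qquad
P\phi=\frac1{2\pi}\int q_\lambda\phi\,dz ,
\]
where numbers are identified with constant functions. Both operators commute
with complex conjugation. They are given by everywhere norm-convergent power
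series in $(k,\lambda)$, so they depend smoothly on $(k,\lambda)\in\R^2$. Since
$\Gamma_k$ and $\nabla\Gamma_k$ are locally integrable, $A-I$ is compact by the
Arzel\`a--Ascoli theorem.

\begin{lemma}\label{lem:LS}
Let $k>0$ and $q=q_\lambda$. Restriction to $\overline{B_1}$ is a bijection
from the solutions of \eqref{eq:CGO} onto the solutions in $X$ of
\begin{equation}\label{eq:LS}
(A+\ell P)\psi=e^{ikz}.
\end{equation}
Consequently $k\in\E$ if and only if $A+\ell P$ has a nontrivial kernel, and
$\T_\lambda$ is smooth off $\E\cup\{0\}$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:LS} is the restriction to $\overline{B_1}$ of
\begin{equation}\label{eq:LS.plane}
\psi=e^{ikz}-G_k*(q_\lambda\psi)\quad\text{on }\R^2,
\end{equation}
whose right side involves only the values of $\psi$ in $B_1$. So it suffices
to show that \eqref{eq:LS.plane} and \eqref{eq:CGO} are equivalent. By
\eqref{eq:decay}, the former implies the latter. Conversely, let $\psi$ solve
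\eqref{eq:CGO}, and let $h$ be the real or imaginary part of the difference of
the two sides of \eqref{eq:LS.plane}. Then $h$ is harmonic and $e^{ky}h\to0$ at
infinity. The gradient estimate for harmonic functions on unit discs gives
$e^{ky}\nabla h\to0$, so the entire function $e^{-ikz}\partial h$ vanishes.
Thus $h$ is constant, and $h=0$ because it tends to zero along the real axis.

The remaining claims follow from the Fredholm alternative and the smoothness
of operator inversion.
\end{proof}

We also need one estimate for the $\dbar$-operator.

\begin{lemma}\label{lem:Vekua}
Suppose that $v\in C^1(\R^2)$ vanishes at infinity and
$\dbar v=\alpha\bar v+g$, where $\alpha$ and $g$ are continuous and supported
in $B_1$. Then $\|v\|\leq2e^{4\|\alpha\|}\|g\|$.
\end{lemma}

\begin{proof}
If $\beta$ is bounded, measurable and supported in $B_1$, its Cauchy transform
$\mathcal{C}\beta=(\pi z)^{-1}*\beta$ is continuous, vanishes at infinity, and
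satisfies $\dbar\mathcal{C}\beta=\beta$ and
$\|\mathcal{C}\beta\|\leq2\|\beta\|$. Let $s=\mathcal{C}(\alpha\bar v/v)$, the
quotient being $0$ where $v=0$. Then $\|s\|\leq2\|\alpha\|$, and
$\dbar(e^{-s}v)=e^{-s}g$ in the sense of distributions (mollify $s$ to justify
the chain rule). By Liouville's theorem $e^{-s}v=\mathcal{C}(e^{-s}g)$, which
gives the bound.
\end{proof}

\section{Exceptional Points and Singularities of the Scattering Transform}
\label{sec:singular}

\noindent
We begin with the gradient estimate. Set
$C_0=\|1/u\|\,\|wu\|\exp(4\|\partial u/u\|)$.

\begin{lemma}\label{lem:gradient}
Let $k\geq0$ and $\lambda\in\R$. Suppose that $\phi$ is a real solution of
$(-\Delta+q_\lambda)\phi=0$ on $\R^2$ and that $e^{ky}\nabla\phi$ vanishes at
infinity. Then $f=\phi/u$ satisfies
\[
\sup_{\R^2}\,e^{ky}|\nabla f|\leq C_0|\lambda|\,\sup_{B_1}\,e^{ky}|f| .
\]
\end{lemma}

\begin{proof}
Let
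\[
v=e^{-ikz}u\,\partial f=e^{-ikz}\Big(\partial\phi-\frac{\partial u}{u}\phi\Big).
\]
Since $f$ is real, $|v|=\frac12ue^{ky}|\nabla f|$. This vanishes at infinity
because $u=1$ outside $B_1$. From $4\dbar\partial\phi=q_\lambda\phi$ and
$4\dbar\partial u=q_0u$ we get
\[
\dbar v=e^{-ikz}\Big(\frac\lambda4w\phi-\partial u\,\dbar f\Big)
=-e^{-2ikx}\,\frac{\partial u}{u}\,\bar v+\frac\lambda4\,wu\,e^{-ikz}f .
\]
The coefficient of $\bar v$ has modulus $|\partial u/u|$ for every $k$, and
Lemma \ref{lem:Vekua} yields the claim.
\end{proof}

\begin{corollary}\label{cor:confine}
If $k>0$ is exceptional for $q_\lambda$, then $k\leq C_0|\lambda|$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:LS} the kernel of $A+\ell P$ contains some $\phi\neq0$, which
we may take to be real. Extend it to $\R^2$ by $\phi=-G_k*(q_\lambda\phi)$ and
put $f=\phi/u$. By \eqref{eq:decay}, Lemma \ref{lem:gradient} applies, and
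$e^{ky}|f|$ vanishes at infinity and so attains a maximum $M>0$. At a maximum
point $\partial_y(e^{ky}f)=0$, that is, $\partial_yf=-kf$. At that point
\[
kM=e^{ky}|\partial_yf|\leq C_0|\lambda|M. \qedhere
\]
\end{proof}

It remains to examine a neighborhood of $(k,\lambda)=(0,0)$.

\begin{lemma}\label{lem:origin}
There is a $\delta\in(0,e^{-2})$ such that, for $|k|,|\lambda|\leq\delta$, the
operator $A(k,\lambda)$ is invertible, the problem \eqref{eq:DP} has a unique
solution, and
\[
\mu(\lambda)=PA(0,\lambda)^{-1}1 .
\]
Moreover $\mu(0)=0$ and $\mu'(0)>0$.
\end{lemma}

\begin{proof}
As $u-1$ has compact support, $\Gamma_0*(q_0u)=\Gamma_0*\Delta(u-1)=1-u$.
Hence $A(0,0)u=1$. Suppose that $A(0,0)\phi=0$ with $\phi$ real, and extend
$\phi$ by $\phi=-\Gamma_0*(q_0\phi)$. By \eqref{eq:dGamma}, Lemma
\ref{lem:gradient} applies with $k=\lambda=0$ and shows that $\phi=cu$ for a
constant $c$. Then $c=A(0,0)\phi=0$. By the Fredholm alternative $A(0,0)$ is
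invertible, and therefore so is $A(k,\lambda)$ for $(k,\lambda)$ near $(0,0)$.

The function $u_\lambda=A(0,\lambda)^{-1}1$ is radial, since $A(0,\lambda)$
commutes with rotations. Its extension $1-\Gamma_0*(q_\lambda u_\lambda)$
solves the Schr\"odinger equation on $\R^2$, and by the mean value property it
equals $1+(Pu_\lambda)\log|z|$ for $|z|\geq1$. So $u_\lambda$ solves
\eqref{eq:DP} and has normal derivative $Pu_\lambda$. If $uf$ is the difference
of two solutions of \eqref{eq:DP}, then
$\nabla\cdot(\sigma\nabla f)=\lambda w\sigma f$ and $f|_{S^1}=0$. Thus
$\int_{B_1}\sigma|\nabla f|^2=-\lambda\int_{B_1}w\sigma|f|^2$, and Poincar\'e's
inequality forces $f=0$ for small $\lambda$. Finally, Green's identity gives
\[
2\pi\mu(\lambda)=\int_{B_1}(u\Delta u_\lambda-u_\lambda\Delta u)\,dz
=\lambda\int wuu_\lambda\,dz ,
\]
and the last integral tends to $\int wu^2\,dz>0$ as $\lambda\to0$.
\end{proof}

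For $0<k\leq\delta$ put $\eps=\eps(k)=1/\ell(k)$. Then $0<\eps<1$ and
$k\eps'=\eps^2$. As $k\downarrow0$ we have $\eps\to0$ and $k/\eps^2\to0$.

\begin{lemma}\label{lem:quotient}
There are smooth functions $D$ and $N$ of
$(k,\lambda)\in(0,\delta]\times[-\delta,\delta]$, with $D$ real, such that
$k\in\E$ if and only if $D=0$, and $\T_\lambda(k)=2\pi N/D$ otherwise.
Uniformly on this set,
\begin{equation}\label{eq:DN}
D=\mu+\eps+\Oh(k),\qquad N=\mu\eps+\Oh(k),\qquad
k\,\frac{\partial D}{\partial k}=\eps^2+\Oh(k).
\end{equation}
\end{lemma}

\begin{proof}
The four functions
\begin{align*}
m&=PA^{-1}1, & a&=PA^{-1}e^{ikz},\\
b&=P(e^{ik\bar z}A^{-1}1), & d&=P(e^{ik\bar z}A^{-1}e^{ikz})
\end{align*}
are smooth on the closed square $|k|,|\lambda|\leq\delta$, and $m$ is real. By
Lemma \ref{lem:origin} they all equal $\mu(\lambda)$ at $k=0$, so each is
$\mu+\Oh(k)$. Hence $D=m+\eps$ and $N=dD-ab$ satisfy \eqref{eq:DN}.

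Equation \eqref{eq:LS} says that
\[
\psi=A^{-1}e^{ikz}-c\,A^{-1}1
\]
for a constant $c$ with $\eps c=P\psi$. For $\psi$ of this form $P\psi=a-cm$,
so the condition on $c$ is $Dc=a$. Thus \eqref{eq:LS} has exactly one solution
if and only if $D\neq0$. In that case
$\T_\lambda(k)=2\pi P(e^{ik\bar z}\psi)=2\pi(d-cb)=2\pi N/D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:DN}, both $k\,\partial D/\partial k$ and $\eps D-N$ equal
$\eps^2+\Oh(k)$. Since $k=o(\eps^2)$, we may decrease $\delta$ so that the
first is positive and the second is nonzero on
$(0,\delta]\times[-\delta,\delta]$. Then $D$ is strictly increasing in $k$,
with $D(0+,\lambda)=\mu(\lambda)$, and $N$ and $D$ have no common zero. In
particular $D(\delta,0)>\mu(0)=0$.

Now take $0<|\lambda|\leq\delta$ so small that $D(\delta,\lambda)>0$, that
$C_0|\lambda|\leq\delta$, and that $\mu(\lambda)$ has the sign of $\lambda$. By
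Corollary \ref{cor:confine} and Lemma \ref{lem:quotient}, the positive
exceptional points are precisely the zeros of $D(\cdot,\lambda)$ in
$(0,\delta)$. If $\lambda>0$ there is none. If $\lambda<0$ there is exactly
one, $r=r(\lambda)$, and $|\T_\lambda(k)|\to\infty$ as $k\to r$ because
$N(r,\lambda)\neq0$. Rotation invariance and Lemma \ref{lem:LS} now give all of
(1) and (2) except \eqref{eq:radius}.

As $\lambda\uparrow0$ we have $r\leq C_0|\lambda|\to0$. By \eqref{eq:DN}, the
equation $D(r,\lambda)=0$ gives $\mu\,\ell(r)=-1+\Oh(r\ell(r))$. Therefore
\[
\frac1{\mu(\lambda)}=-\ell(r)+\Oh\big(r\ell(r)^2\big)=\gamma+\log r+o(1),
\]
which is \eqref{eq:radius}.

Lastly, fix $\lambda$ and let $k\downarrow0$. Then $\mu+\eps\to\mu\neq0$, so
\eqref{eq:DN} yields
\[
\T_\lambda(k)=\frac{2\pi\mu\eps}{\mu+\eps}+\Oh(k)
=\frac{2\pi}{\mu^{-1}+\ell(k)}+\Oh(k).
\]
This is the first equality in \eqref{eq:small}, and the second follows from it.
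\end{proof}

\section{Discussion}\label{sec:discussion}

\noindent
Lemma \ref{lem:gradient} and Corollary \ref{cor:confine} use neither radial
symmetry nor the sign of $w$, and $C_0$ is unchanged by rotations. Hence
\eqref{eq:confine} holds for every $q_0$ of conductivity type and every real
$w\in C_0^\infty(B_1)$. For such potentials, the two existence theorems quoted
in the earlier proofs are special cases of this one bound. Taking $\lambda=0$
recovers Nachman's theorem that $q_0$ has no exceptional points. Taking
$\sigma=1$ shows that a real $q\in C_0^\infty(B_1)$ has no exceptional points
with $|k|>\|q\|$, which replaces the large-$k$ theorem of Sylvester and
Uhlmann.

Compact support does matter in our argument. It allows us to work in
$C(\overline{B_1})$, where $A(k,\lambda)$ is smooth through $k=0$. We make no
claim about the slowly decaying potentials treated in \cite{Nachman,Music}.

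\end{document}
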